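\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand*{\Cst}{\textup C^*}
\newcommand*{\Cont}{\textup C}
\newcommand*{\A}{\mathcal A}
\newcommand*{\B}{\mathcal B}
\newcommand*{\E}{\mathcal E}
\newcommand*{\Hils}{\mathcal H}
\newcommand*{\Comp}{\mathbb K}
\newcommand*{\Torus}{\mathbb T}
\newcommand*{\C}{\mathbb C}
\newcommand*{\ima}{\textup i}
\newcommand*{\Eul}{\textup e}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\defeq}{\coloneqq}
\DeclareMathOperator{\Aut}{Aut}
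\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{The stabilisation trick beyond locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buss, Meyer and Zhu showed that weak actions of locally compact crossed modules on $\Cst$-algebras are Morita equivalent to strict actions. We prove this for every crossed module of Polish groups $H\to G$ such that the left completion of $G$ carries a quasi-invariant measure, and we give a necessary condition for it to hold. For Polish groups that are Weil complete or non-archimedean, the two conditions agree. In the first class, the Packer--Raeburn Stabilisation Trick characterises local compactness. In the second, it holds for some groups that are not locally compact.

We also determine which Polish crossed modules with closed range and Weil complete cokernel satisfy the theorem. The path model of the string $2$-group is one of them.
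\end{abstract}
\subjclass[2020]{46L55, 22A25, 18N10}
\keywords{Fell bundle, crossed module, Polish group, left completion, Packer--Raeburn Stabilisation Trick, string $2$-group}
\maketitle

\tableofcontents

\section{Introduction}

Every continuous circle-valued $2$-cocycle on a locally compact group $G$ belongs to a projective representation, because we may twist the regular representation on $L^2(G)$ with it. The same formula works for cocycles with values in the unitary multipliers of a $\Cst$-algebra. This is the Stabilisation Trick of Packer and Raeburn~\cite{PR}: a twisted action can be untwisted after tensoring with the compact operators.

Buss, Meyer and Zhu turned this into a strictification theorem \cite[Theorem~5.3]{BMZ}. For a crossed module $\partial\colon H\to G$ of second countable, locally compact groups, their theorem says that any weak action by correspondences on a $\sigma$-unital stable $\Cst$-algebra is equivalent to a strict action. They also allow groupoids. Later work treats Fell bundles over groupoids~\cite{IKSW} and non-saturated Fell bundles over groups~\cite{ABF}, and shows that the trick fails for non-Hausdorff groupoids~\cite{BM2}. All this takes place in the locally compact setting.

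Many symmetry groups are not locally compact, however. Even a $2$-group with compact homotopy groups may be given to us as a crossed module of path and loop groups, as the string $2$-group is in~\cite{BCSS}. Here we ask for which crossed modules of \emph{Polish} groups every weak action is equivalent to a strict one. We call this the \emph{stabilisation property}.

The usual proof needs a quasi-invariant measure on $G$, and such a measure forces $G$ to be locally compact by the Mackey--Weil Theorem~\cite{Mackey}. Our first result is that a weaker condition suffices:
\begin{itemize}
\item[(M)] the completion of $G$ for a compatible left invariant metric carries a quasi-invariant Borel probability measure.
\end{itemize}
If $G$ satisfies (M), then every Polish crossed module $H\to G$ has the stabilisation property (Theorem~\ref{the:sufficient}). For locally compact $G$ and $H$, this is the theorem of Buss, Meyer and Zhu for crossed modules of groups.

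Our second result goes in the opposite direction (Theorem~\ref{the:necessary}). A Polish group with the stabilisation property satisfies a covering condition:
\begin{itemize}
\item[(C)] for each neighbourhood $U$ of $1$ there is a neighbourhood $V$ of $1$ such that, for each neighbourhood $W$ of $1$, there is a finite set $F\subseteq U$ with $V\subseteq FWF^{-1}$.
\end{itemize}
Without the requirement $F\subseteq U$, this condition was considered by Solecki~\cite{Solecki} and Malicki~\cite{Malicki}. Rosendal~\cite{Rosendal} showed that this weaker form does not imply local compactness, even for Weil complete groups. So it is essential for us to keep $F$ small.

The two results settle the question for two large classes of groups. A \emph{Weil complete} Polish group has the stabilisation property if and only if it is locally compact (Theorem~\ref{the:Weil}). This class contains all Abelian Polish groups, separable Banach--Lie groups and loop groups. A \emph{non-archimedean} Polish group has the stabilisation property if and only if it satisfies (M), if and only if it satisfies (C) (Theorem~\ref{the:nonarch}). Here local compactness is not necessary: the infinite symmetric group lacks the stabilisation property, but it is a closed subgroup of a group that has it.

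For crossed modules, the group $G$ itself may be much larger than (C) allows. If $\partial(H)$ is closed and $G/\partial(H)$ is Weil complete, then the stabilisation property holds if and only if $G/\partial(H)$ is locally compact and the characters of $\ker\partial$ extend, in continuous families, to positive definite functions on $H$ (Theorem~\ref{the:crossed}). In particular, all weak actions of the path model of the string $2$-group can be made strict.

We only consider crossed modules of groups, not of groupoids. For Polish groups outside the two classes above, we do not know whether (M) is necessary.

\section{Weak actions and positive definite sections}

We first describe weak actions through Fell bundles. Then we reduce their strictification to the existence of positive definite sections and show how to construct such sections by integration.

\subsection{Fell bundles over crossed modules}

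A \emph{Polish crossed module} $(G,H,\partial,c)$ consists of Polish groups $G$ and $H$, a continuous homomorphism $\partial\colon H\to G$ and a continuous action $c$ of $G$ on $H$ by automorphisms, such that $\partial(c_g(h))=g\partial(h)g^{-1}$ and $c_{\partial h}(l)=hlh^{-1}$. The kernel of $\partial$ is central in $H$. A group is a crossed module with trivial $H$.

Banach bundles and Fell bundles are continuous, as in~\cite{FD}. Over a metrisable base, every element of a Banach bundle lies on a continuous section of the same norm, and continuous sections over compact subsets extend \cite[Appendix~C and II.14.8]{FD}. A fibrewise dense vector space of sections with continuous norms determines a unique Banach bundle topology \cite[II.13.18]{FD}.

\begin{definition}
A \emph{weak action} of $(G,H,\partial,c)$ on a $\Cst$-algebra $A$ is a saturated Fell bundle $\A=(A_g)_{g\in G}$ with $A_1=A$, together with a strictly continuous homomorphism $v$ from $H$ to the unitary multipliers of $\A$, such that $v_h$ has degree $\partial h$ and
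\[
av_h=v_{c_g(h)}a\qquad\text{for all }a\in A_g,\ h\in H.
\]
\end{definition}

For locally compact groups, these are the continuous actions by correspondences of~\cite{BMZ}; see \cite[Section~2.1]{BM1}. Notice that $v_h$ commutes with $A$.

A \emph{strict action} on $B$ is a continuous action $\beta$ of $G$ by automorphisms with a strictly continuous homomorphism $u$ from $H$ to the unitary multipliers of $B$, such that $\beta_{\partial h}=\Ad u_h$ and $\beta_g(u_h)=u_{c_g(h)}$. It defines a weak action, namely the semidirect product bundle $(B\delta_g)_{g\in G}$ with the multipliers $u_h^*\delta_{\partial h}$.

Two weak actions $(\B,w)$ and $(\A,v)$ are \emph{equivalent} if there is a continuous Morita equivalence $(\Gamma_g)_{g\in G}$ between $\B$ and $\A$ in the sense of \cite[Sections 3.2 and~3.4]{BMZ} with $w_h\xi=\xi v_h$ for $\xi\in\Gamma_1$. Thus $\Gamma$ is a Banach bundle with commuting graded actions of $\B$ and $\A$ and compatible full inner products with values in $\B$ and $\A$.

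\begin{definition}
A Polish crossed module has the \emph{stabilisation property} if each of its weak actions is equivalent to a strict action.
\end{definition}

\subsection{A criterion for strictification}

A section $k$ of a Fell bundle $\A$ is \emph{positive definite} if
\[
\sum_{i,j}a_ik(g_i^{-1}g_j)a_j^*\ge0
\]
for all finite families $g_i\in G$, $a_i\in A_{g_i}$. Let $P(\A)$ be the set of continuous positive definite sections. The next proof is a version of the usual GNS construction.

\begin{proposition}\label{pro:criterion}
A weak action $(\A,v)$ on $A$ is equivalent to a strict action if and only if $\{k(1):k\in P(\A)\}$ is dense in $A_+$. If this holds and $A$ is $\sigma$-unital and stable, then the strict action may be chosen on $A$ itself.
\end{proposition}

\begin{proof}
Let $\Gamma$ be an equivalence between a strict action and $(\A,v)$. The unitary multipliers $\delta_g$ act on $\Gamma$ and preserve the $\A$-valued inner product. For $\xi\in\Gamma_1$, the section $k(g)\defeq\langle\xi,\delta_g\xi\rangle$ is continuous. It is positive definite because the sum above equals $\langle\zeta,\zeta\rangle$ with $\zeta=\sum_j\delta_{g_j}\xi a_j^*$. The elements $\langle\xi,\xi\rangle$ generate $A$ as a closed ideal, and $P(\A)$ is closed under sums and under $k\mapsto a^*k(\cdot)a$ for $a\in A$. This gives the density.

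Conversely, assume the density. For $k\in P(\A)$, equip the algebraic direct sum $\bigoplus_gA_g$ with the positive $A$-valued inner product
\[
\langle a,b\rangle\defeq a^*k(gl^{-1})b\qquad(a\in A_g,\ b\in A_l).
\]
Let $\E_k$ be the Hausdorff completion. The canonical map $\A\to\E_k$ is continuous because this inner product is continuous on $\A\times\A$. Let $\E$ be a direct sum of modules $\E_k$, enough of them to make $\E$ full. Right multiplication satisfies
\[
\langle\xi x,\zeta y\rangle=x^*\langle\xi,\zeta\rangle y\qquad(x,y\in A_g).
\]
Hence it extends to a continuous associative action $\E\times\A\to\E$. Since $\A$ is saturated, this action induces unitaries $\E\otimes_AA_g\cong\E$.

For an adjointable operator $T$ on $\E$, we may therefore define $\beta_g(T)$ by
\[
\beta_g(T)(\xi x)\defeq(T\xi)x\qquad(x\in A_{g^{-1}}).
\]
Associativity gives $\beta_g\beta_l=\beta_{gl}$. Rank-one operators satisfy $\beta_g(\theta_{\xi xy^*,\zeta})=\theta_{\xi x,\zeta y}$ for $x,y\in A_{g^{-1}}$. Letting $x$ and $y$ vary along continuous sections, we see that $\beta$ is a continuous action on $\Comp(\E)$. Put $u_h\xi\defeq\xi v_h^*$. This is a strictly continuous unitary representation of $H$, and $\Ad u_h=\beta_{\partial h}$ by the definition of $\beta$. The relation $v_h^*x=xv_{c_g(h)}^*$ for $x\in A_{g^{-1}}$ gives $\beta_g(u_h)=u_{c_g(h)}$. So $(\beta,u)$ is a strict action.

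The equivalence is the trivial bundle $\Gamma=\E\times G$. Its module structures are
\[
(\xi,g)x=(\xi x,gl),\qquad (T\delta_l)(\xi,g)=(\beta_{lg}^{-1}(T)\xi,lg)
\]
for $x\in A_l$ and $T\in\Comp(\E)$. The right inner product of $(\xi,1)x$ and $(\zeta,1)y$ is $x^*\langle\xi,\zeta\rangle y$. The left inner product of $(\xi,g)$ and $(\zeta,l)$ is $\beta_g(\theta_{\xi,\zeta})\delta_{gl^{-1}}$. We have $u_h^*\delta_{\partial h}(\xi,1)=(\xi,1)v_h$, as required.

If $A$ is $\sigma$-unital, countably many $k$ suffice to make $\E$ full. Each $A_g$ is countably generated because $\Comp(A_g)\cong A$. Since $G$ is separable and $\A\to\E_k$ is continuous, each $\E_k$ is countably generated as well. Repeat each summand infinitely often. Then $\Comp(\E)$ is $\sigma$-unital, stable and Morita equivalent to $A$. If $A$ is stable, then $\Comp(\E)\cong A$ by~\cite{BGR}.
\end{proof}

\subsection{Averaging}

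\begin{lemma}\label{lem:average}
Let $\A$ be a Fell bundle over a Polish group $G$. Let $G$ act continuously on a Polish space $Z$ with a quasi-invariant probability measure $\mu$, and let $C\subseteq Z$ be compact with $\mu(C)>0$. Let $\kappa$ be a bounded continuous map from $\{(t,g)\in C\times G:g^{-1}t\in C\}$ to $\A$ with $\kappa(t,g)\in A_g$. Assume that
\begin{equation}\label{eq:kernel}
\sum_{i,j}a_i\kappa(g_i^{-1}t,g_i^{-1}g_j)a_j^*\ge0
\end{equation}
whenever $t\in Z$, $g_i^{-1}t\in C$ and $a_i\in A_{g_i}$. Then there is $k\in P(\A)$ with
\[
k(1)=\frac1{\mu(C)}\int_C\kappa(t,1)\,d\mu(t).
\]
\end{lemma}

\begin{proof}
Let $\lambda$ be the quasi-regular unitary representation on $L^2(\mu)$ and let $\zeta\defeq\mu(C)^{-1/2}1_C$. We first check that $g\mapsto\lambda_g\zeta$ is continuous. The group $G$ acts isometrically on the separable space $L^1(\mu)$, viewed as a space of measures. The functions $g\mapsto\norm{g\nu-\nu'}_1$ are lower semicontinuous, since the norm may be tested on bounded continuous functions. So this representation is Borel and hence continuous \cite[Theorem~9.10]{Kechris}. Now use $\norm{\sqrt f-\sqrt{f'}}_2^2\le\norm{f-f'}_1$.

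Define
\[
k(g)\defeq\int_{C\cap gC}\zeta(t)\,(\lambda_g\zeta)(t)\,\kappa(t,g)\,d\mu(t)\in A_g.
\]
A change of variables gives
\[
k(g_i^{-1}g_j)=\int_{g_iC\cap g_jC}(\lambda_{g_i}\zeta)(t)\,(\lambda_{g_j}\zeta)(t)\,\kappa(g_i^{-1}t,g_i^{-1}g_j)\,d\mu(t),
\]
so $k$ is positive definite by~\eqref{eq:kernel}.

It suffices to prove continuity on a compact set $S\subseteq G$. Extend the restriction of $\kappa$ to a continuous map $\tilde\kappa$ on $C\times S$ with $\tilde\kappa(t,g)\in A_g$. For fixed $g_0\in S$, the section
\[
k_0(g)\defeq\int_C\zeta(t)(\lambda_{g_0}\zeta)(t)\tilde\kappa(t,g)\,d\mu(t)
\]
is continuous on $S$, being a Bochner integral of continuous sections. Since $\norm{k(g)-k_0(g)}\le\norm{\tilde\kappa}_\infty\norm{\lambda_g\zeta-\lambda_{g_0}\zeta}_2$, the section $k|_S$ is continuous at $g_0$.
\end{proof}

\section{Conditions on the group}

In this section, we show that (M) is sufficient and (C) is necessary for the stabilisation property, and then we compare them. For a left invariant metric or pseudometric $d$, we write $O(r)\defeq\{g:d(g,1)<r\}$.

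\subsection{Stabilisation over the left completion}

Let $d$ be a compatible left invariant metric on a Polish group $G$. The completion $\widehat G$ of $(G,d)$ does not depend on $d$. It need not be a group, but left translation extends to a continuous isometric action of $G$ on $\widehat G$. One orbit is dense, hence all are.

\begin{theorem}\label{the:sufficient}
Let $(G,H,\partial,c)$ be a Polish crossed module such that $\widehat G$ carries a quasi-invariant Borel probability measure. Then it has the stabilisation property. In particular, any weak action on a $\sigma$-unital stable $\Cst$-algebra $A$ is equivalent to a strict action on $A$.
\end{theorem}

The difficulty is that a Fell bundle has no fibres over the points of $\widehat G\setminus G$. We replace them by longer and longer products along Cauchy sequences.

\begin{proof}
Let $(\A,v)$ be a weak action, let $a\in A_+$ with $\norm a\le1$, and let $\eps>0$. We construct $k\in P(\A)$ with $\norm{k(1)-a}\le2\eps$. This suffices by Proposition~\ref{pro:criterion}.

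Functional calculus gives positive contractions $e_0,e_1,\dotsc\in\Cst(a)$ with $e_ne_{n+1}=e_n$ and $\norm{e_0^2-a}<\eps$. Choose continuous sections $\sigma_n$ of norm at most $1$ with $\sigma_n(1)=e_n$. For $n\ge1$, the expressions
\begin{gather}
\sigma_{n-1}(p)\bigl(\sigma_n(q)\sigma_{n+1}(w)\sigma_n(q')^*-\sigma_n(qwq'^{-1})\bigr),\label{eq:error1}\\
\sigma_{n-1}(p)\bigl(\sigma_n(q)^*\sigma_n(q')-\sigma_n(q^{-1}q')\bigr)\label{eq:error2}
\end{gather}
depend continuously on $p,q,q',w\in G$ and vanish when all these are $1$. So there are numbers $r_n>0$ decreasing to $0$ such that both have norm less than $2^{-n}\eps$ for $p,q,q',w\in O(2r_{n-1})$. We also arrange $\norm{\sigma_0(p)e_1\sigma_0(p)^*-a}<\eps$ for $p\in O(2r_0)$.

For $t\in\widehat G$ with $d(t,1)<r_0$, let $t_0\defeq1$. For $n\ge1$, let $t_n$ be the first term of a fixed dense sequence in $G$ with $d(t_n,t)<r_n$. These are Borel functions of $t$. The quasi-invariant measure $\mu$ has full support because all orbits are dense. By Lusin's Theorem, all the functions $t\mapsto t_n$ are defined and continuous on some compact set $C$ with $\mu(C)>0$.

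For $n\ge1$, $t\in C$ and $g\in G$ with $t'\defeq g^{-1}t\in C$, put
\begin{align*}
f_n(t)&\defeq\sigma_0(t_0^{-1}t_1)\sigma_1(t_1^{-1}t_2)\dotsm\sigma_{n-1}(t_{n-1}^{-1}t_n)\in A_{t_n},\\
\kappa_n(t,g)&\defeq f_n(t)\,\sigma_n(t_n^{-1}gt'_n)\,f_n(t')^*\in A_g.
\end{align*}
The maps $\kappa_n$ are continuous and have norm at most $1$. The difference $\kappa_{n+1}(t,g)-\kappa_n(t,g)$ is obtained by multiplying~\eqref{eq:error1} with contractions, where
\[
p=t_{n-1}^{-1}t_n,\quad q=t_n^{-1}t_{n+1},\quad q'=(t'_n)^{-1}t'_{n+1},\quad w=t_{n+1}^{-1}gt'_{n+1}.
\]
These four elements lie in $O(2r_{n-1})$; for $w$, we use that $g$ acts isometrically and $gt'=t$. Thus $\norm{\kappa_{n+1}-\kappa_n}_\infty\le2^{-n}\eps$, and the $\kappa_n$ converge uniformly to a continuous map $\kappa$. Since $\kappa_1(t,1)=\sigma_0(t_1)e_1\sigma_0(t_1)^*$, we get $\norm{\kappa(t,1)-a}\le2\eps$.

It remains to check~\eqref{eq:kernel}. Let $t^i\defeq g_i^{-1}t\in C$ and $a_i\in A_{g_i}$, and fix $n$. The elements $x_i\defeq g_it^i_n\in G$ are within $r_n$ of $t$, so $q_i\defeq x_1^{-1}x_i\in O(2r_n)$. We have
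\[
\kappa_n(t^i,g_i^{-1}g_j)=f_n(t^i)\sigma_n(q_i^{-1}q_j)f_n(t^j)^*.
\]
Let $z\defeq\sum_ia_if_n(t^i)\sigma_n(q_i)^*$; all summands belong to $A_{x_1}$. The bound for~\eqref{eq:error2} gives
\[
\Bigl\lVert\sum_{i,j}a_i\kappa_n(t^i,g_i^{-1}g_j)a_j^*-zz^*\Bigr\rVert\le2^{-n}\eps\Bigl(\sum_i\norm{a_i}\Bigr)^2.
\]
Letting $n\to\infty$ proves~\eqref{eq:kernel}. Now apply Lemma~\ref{lem:average}.
\end{proof}

\subsection{An obstruction}

Small multiples of bounded cocycles are a familiar source of approximate representations that are far from true ones; see~\cite{BOT}. We shall use the orientation cocycles of certain cyclic orders on the leaves of a binary tree. Exchanging the two halves of a subtree does not change the cyclic order on its leaves. A continuous section cannot notice this exchange if the rest of the tree is placed suitably. We show that this forces a positive definite section to lose a little correlation at each level of the tree.

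\begin{theorem}\label{the:necessary}
Let $(G,H,\partial,c)$ be a Polish crossed module such that $Q\defeq G/\overline{\partial(H)}$ does not satisfy \textup{(C)}. Then it has a weak action on a separable stable $\Cst$-algebra that is not equivalent to any strict action.
\end{theorem}

\begin{proof}
Pull back a compatible left invariant metric on $Q$ to a pseudometric $d$ on $G$. The map $G\to Q$ is open. So the failure of (C) gives $R>0$ such that for each neighbourhood $V$ of $1$ in $G$ there is $r>0$ with the following property:
\begin{equation}\label{eq:separate}
\text{for each finite }F\subseteq O(3R)\text{ there is }g\in V\text{ with }d(gF,F)\ge r.
\end{equation}
For $m\ge1$, let $\eta_m\defeq1/m$ and choose $n_m$ with
\[
\Bigl(\frac{1+\cos\eta_m}2\Bigr)^{n_m}\le\frac18.
\]
Choose neighbourhoods $V_m$ of $1$ in $G$ such that $V_m^{n_m}\subseteq O(R)$ and each neighbourhood of $1$ contains $V_m^{n_m}$ for almost all $m$. Let $r_m$ belong to $V_m$ as in~\eqref{eq:separate}.

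\smallskip
\emph{Step 1: a twisted action.}
Let $\mathcal S_m$ be the set of antisymmetric functions $b\colon G^2\to[-\eta_m,\eta_m]$ that are $2n_m\eta_m/r_m$-Lipschitz for $d$ in each variable. Put
\[
Db(p,q,w)\defeq b(p,q)+b(q,w)+b(w,p),\qquad Y\defeq\bigcup_mD(\mathcal S_m).
\]
Each $D(\mathcal S_m)$ is equicontinuous, contains $0$ and is compact for pointwise convergence. Its elements are bounded by $3\eta_m$. So $Y$ is equicontinuous, compact and metrisable. The set $\Phi$ of $1$-Lipschitz functions $G\to[0,R]$ has these properties as well. Hence $G$ acts continuously on $X\defeq\Phi\times Y$ by left translation in all variables.

The functions $\omega(g,l)(\varphi,\gamma)\defeq\exp(\ima\gamma(1,g,gl))$ form a norm-continuous normalised $2$-cocycle with values in $\Cont(X,\Torus)$, and $\omega(g,g^{-1})=1$. We get a Fell bundle $\mathcal C=(\Cont(X)\delta_g)_{g\in G}$ with
\[
(a\delta_g)(a'\delta_l)=a\cdot a'(g^{-1}\,\cdot\,)\,\omega(g,l)\,\delta_{gl},\qquad
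(a\delta_g)^*=\overline{a(g\,\cdot\,)}\,\delta_{g^{-1}}.
\]

\smallskip
\emph{Step 2: localisation.}
Let $B_g$ consist of those $a\delta_g$ for which
\begin{itemize}
\item[(a)] $a(\varphi,\gamma)=0$ if $\varphi(1)\varphi(g)=0$;
\item[(b)] $a(\varphi,\gamma)=a(\varphi,\gamma')$ if $\gamma=\gamma'$ on $\{\varphi>0\}^3$.
\end{itemize}
These spaces are closed under products and adjoints. Indeed, a product of elements of $B_g$ and $B_l$ vanishes unless $\varphi$ is positive at $1$, $g$ and $gl$, so the factor $\omega(g,l)$ respects~(b). If $a\delta_{g_0}\in B_{g_0}$, then the functions $a\cdot\min\{1,N\varphi(g)\}$ define continuous sections of $\B=(B_g)$ whose values at $g_0$ tend to $a\delta_{g_0}$ as $N\to\infty$. So $\B$ is a Fell subbundle of $\mathcal C$.

To obtain a saturated bundle, take a dense sequence $(p_i)$ in $G$ with $p_1=1$ in which each term occurs infinitely often. Let $\A$ be the Fell subbundle of $\mathcal C\otimes\Comp(\ell^2)$ whose fibre $A_g$ is the closed span of the spaces
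\[
\delta_{p_i}B_{p_i^{-1}gp_j}\delta_{p_j}^*\otimes e_{ij}.
\]
Its unit fibre is separable and stable. To see that $\A$ is saturated, write an element of $B_{p_i^{-1}glp_j}$ as $aa'$ with $a\in B_1$, and take continuous sections $\sigma,\sigma'$ of $\B$ through $a,a'$. As $p_s$ tends to $g^{-1}p_i$, the product $\sigma(p_i^{-1}gp_s)\sigma'(p_s^{-1}lp_j)$ tends to $aa'$ within a fixed fibre. So $A_gA_l$ spans a dense subspace of $A_{gl}$.

The action on $X$, the cocycle $\omega$ and conditions (a) and (b) factor through $Q$. Therefore $v_h\defeq\delta_{\partial h}\otimes1$ turns $\A$ into a weak action of the crossed module. Assume that it is equivalent to a strict action.

\smallskip
\emph{Step 3: scalar kernels.}
Let $\varphi_0(p)\defeq\max\{0,R-d(p,1)\}$. The $(1,1)$-entry of a section in $P(\A)$ belongs to $P(\B)$. By Proposition~\ref{pro:criterion} and rescaling, there is a section $g\mapsto k(g)\delta_g$ in $P(\B)$ with $k(1)(\varphi_0,0)=1$. For $b\in\mathcal S_m$, let
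\[
K_b(g,l)\defeq\Eul^{\ima b(g,l)}\,k(g^{-1}l)\bigl(g^{-1}\cdot(\varphi_0,Db)\bigr)\qquad(g,l\in O(R)).
\]
This is a positive definite kernel. To see this, evaluate the inequality that defines positive definite sections at $(\varphi_0,Db)$. Elements of $B_g$ for $g\in O(R)$ take arbitrary values at this point, and $Db(1,g,l)=b(1,g)+b(g,l)-b(1,l)$.

By joint continuity, we may fix $m$ so large that
\begin{equation}\label{eq:close}
|K_b(g,l)-1|\le\tfrac12\qquad\text{for all }b\in\mathcal S_m\text{ and }g,l\in V_m^{n_m}.
\end{equation}
From now on we write $\eta,n,V,r$ for $\eta_m,n_m,V_m,r_m$, and we let $\tau\defeq1/(8n)$.

\smallskip
\emph{Step 4: the tree.}
We recursively choose $g_1,\dotsc,g_n\in V$ and finite sets $F_j\subseteq V^jO(2R)\subseteq O(3R)$, starting with $F_0=\{1\}$. Given $F_{j-1}$, use~\eqref{eq:separate} to choose $g_j$ with
\[
d(g_jF_{j-1},F_{j-1})\ge r.
\]
Let $L_j$ be the finite set of products $g_j^{\eps_j}\dotsm g_1^{\eps_1}$ with $\eps_i\in\{0,1\}$. We claim that there is a finite set $E_j\subseteq O(2R)$ such that
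\begin{equation}\label{eq:window}
\bigl|k(u^{-1}u')\bigl(u^{-1}\cdot(\varphi,\gamma)\bigr)-k(u^{-1}u')\bigl(u^{-1}\cdot(\varphi,\gamma')\bigr)\bigr|<\tau
\end{equation}
whenever $u,u'\in L_j$, $\varphi\in\Phi$ vanishes outside $O(2R)$, and $\gamma,\gamma'\in Y$ agree on $E_j^3$. Indeed, the triples $(\varphi,\gamma,\gamma')$ with such $\varphi$ that violate~\eqref{eq:window} for some $u,u'$ form a compact set. For each of them, $\gamma$ and $\gamma'$ differ at some point of $O(2R)^3$ by~(b). This is an open condition, so finitely many points suffice. Now put $F_j\defeq F_{j-1}\cup g_jF_{j-1}\cup E_j$.

For $\eps\in\{0,1\}^n$ and $0\le j\le n$, let
\[
x_\eps\defeq g_n^{\eps_n}\dotsm g_1^{\eps_1}\in V^n,\qquad
P_j(\eps)\defeq g_n^{\eps_n}\dotsm g_{j+1}^{\eps_{j+1}}F_j.
\]
Then $\{x_\eps\}=P_0(\eps)\subseteq P_1(\eps)\subseteq\dotsb\subseteq P_n(\eps)$. Write $\eps\sim_j\eps'$ if $\eps_i=\eps'_i$ for all $i>j$.

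If $i$ is the largest index with $\eps_i\ne\eps'_i$, then $P_{i-1}(\eps)$ and $P_{i-1}(\eps')$ have distance at least $r$ by left invariance. Hence the same holds for $P_{j-1}(\eps)$ and $P_{j-1}(\eps')$ whenever $\eps_j\ne\eps'_j$. So there are $1/r$-Lipschitz functions $t_j\colon G\to[0,1]$ with $t_j=\eps_j$ on $P_{j-1}(\eps)$ for all $\eps$.

For $p\in G$, let $\rho_p$ be the product probability measure on $\{0,1\}^n$ whose $j$th coordinate has mean $t_j(p)$. Then $\norm{\rho_p-\rho_q}_1\le2n\,d(p,q)/r$. If $p\in P_j(\eps)$, then $\rho_p$ is supported in the $\sim_j$-class of $\eps$. In particular, $\rho_{x_\eps}$ is the point mass at $\eps$.

\smallskip
\emph{Step 5: the cocycles.}
For $s\in\{\pm1\}^n$ and $\eps\ne\eps'$, let $o_s(\eps,\eps')\defeq s_i(\eps_i-\eps'_i)$, where $i$ is the largest index at which $\eps$ and $\eps'$ differ. Let $o_s(\eps,\eps)\defeq0$ and
\[
b_s(p,q)\defeq\eta\sum_{\eps,\eps'}\rho_p(\eps)\rho_q(\eps')\,o_s(\eps,\eps').
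\]
Then $b_s\in\mathcal S_m$ and $b_s(x_\eps,x_{\eps'})=\eta\,o_s(\eps,\eps')$.

Let $s$ and $s'$ differ only in the $j$th place, with $s_j=1$. For $\eps\sim_j\eps'$ we have $(o_s-o_{s'})(\eps,\eps')=2(\eps_j-\eps'_j)$. Hence $(b_s-b_{s'})(p,q)=2\eta(t_j(p)-t_j(q))$ for $p,q\in P_j(\eps)$. It follows that
\begin{equation}\label{eq:invisible}
Db_s=Db_{s'}\quad\text{on }P_j(\eps)^3\text{ for every }\eps.
\end{equation}

\smallskip
\emph{Step 6: the contradiction.}
Let $M_j(s)$ be the average of $K_{b_s}(x_\eps,x_{\eps'})$ over all pairs $\eps\sim_j\eps'$. For $j\ge1$, let $N_j(s)$ be the average over those pairs that also satisfy $\eps_j=1$ and $\eps'_j=0$. Since $K_{b_s}$ is positive definite,
\[
M_j(s)=\tfrac12\bigl(M_{j-1}(s)+\operatorname{Re}N_j(s)\bigr),\qquad|N_j(s)|\le M_{j-1}(s).
\]
The inequality comes from $|\langle\xi_1,\xi_0\rangle|\le(\norm{\xi_0}^2+\norm{\xi_1}^2)/2$, applied to the mean vectors of the two halves of each $\sim_j$-class in the Hilbert space of the kernel.

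For the pairs that occur in $N_j(s)$, we have $b_s(x_\eps,x_{\eps'})=\eta s_j$. So $N_j(s)=\Eul^{\ima\eta s_j}Z_j(s)$, where $Z_j(s)$ is the average of the numbers
\[
k(u^{-1}u')\bigl(u^{-1}\cdot(y^{-1}\varphi_0,\,y^{-1}Db_s)\bigr).
\]
Here $y=g_n^{\eps_n}\dotsm g_{j+1}^{\eps_{j+1}}$, $x_\eps=yu$ and $x_{\eps'}=yu'$ with $u,u'\in L_j$. Since $y\in O(R)$, the function $y^{-1}\varphi_0$ vanishes outside $O(2R)$. For $s,s'$ as in Step~5, the cocycles $y^{-1}Db_s$ and $y^{-1}Db_{s'}$ agree on $F_j^3$ by~\eqref{eq:invisible}. Thus $|Z_j(s)-Z_j(s')|\le\tau$ by~\eqref{eq:window}, and
\begin{align*}
|N_j(s)+N_j(s')|&=\bigl|\cos\eta\,(Z_j(s)+Z_j(s'))+\ima\sin\eta\,(Z_j(s)-Z_j(s'))\bigr|\\
&\le\cos\eta\,\bigl(M_{j-1}(s)+M_{j-1}(s')\bigr)+\tau.
\end{align*}
So the averages $\overline M_j$ of $M_j(s)$ over all $s$ satisfy
\[
\overline M_j\le\frac{1+\cos\eta}2\,\overline M_{j-1}+\tau.
\]
By~\eqref{eq:close}, $\overline M_0\le3/2$ and $\overline M_n\ge1/2$. Hence $\frac12\le\frac18\cdot\frac32+n\tau=\frac5{16}$, a contradiction.
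\end{proof}

\begin{remark}
If (C) fails even for $U=Q$, the proof works with $R=\infty$, omitting $\Phi$ and the subbundles in Step~2. The counterexample is then a twisted action with a norm-continuous cocycle on the commutative unital algebra $\Cont(Y)$. This applies, for instance, to every Abelian Polish group that is not locally compact.
\end{remark}

\subsection{Weil complete and non-archimedean groups}

A Polish group is \emph{Weil complete} if $\widehat G=G$. It is \emph{non-archimedean} if its open subgroups form a neighbourhood basis of $1$. We show that (C) implies (M) in both cases.

\begin{theorem}\label{the:Weil}
For a Weil complete Polish group, the stabilisation property, condition \textup{(M)}, condition \textup{(C)} and local compactness are equivalent.
\end{theorem}

\begin{proof}
A locally compact Polish group satisfies (M) because of its Haar measure. By Theorems \ref{the:sufficient} and~\ref{the:necessary}, it remains to deduce local compactness from (C).

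Choose $V_n\subseteq O(2^{-n})$ as in (C) for $U=O(2^{-n})$, and then finite sets $F_n\subseteq O(2^{-n})$ with $V_n\subseteq F_nV_{n+1}F_n^{-1}$. For $f_n\in F_n$, the products $f_1\dotsm f_n$ converge in $\widehat G=G$, uniformly in $(f_n)$. Their limits form a continuous image $C$ of the compact space $\prod F_n$. For $g\in V_1$, we recursively find $f_n,f'_n\in F_n$ with
\[
g\in f_1\dotsm f_nV_{n+1}(f'_1\dotsm f'_n)^{-1}\qquad\text{for all }n.
\]
Hence $V_1$ is contained in the compact set $CC^{-1}$.
\end{proof}

\begin{theorem}\label{the:nonarch}
For a non-archimedean Polish group, the stabilisation property, condition \textup{(M)} and condition \textup{(C)} are equivalent to the following:
\begin{itemize}
\item[\textup{(C$'$)}] for each open subgroup $U$ there is an open subgroup $V$ such that, for each open subgroup $W$, some $f\in U$ satisfies $[V:V\cap fWf^{-1}]<\infty$.
\end{itemize}
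\end{theorem}

\begin{proof}
Again it suffices to go from (C) to (M). We may take $U$, $V$ and $W$ in (C) to be open subgroups. Then $V$ is covered by the finitely many sets $V\cap f'Wf^{-1}$ with $f,f'\in F$. Each of these is empty or a left coset of $V\cap fWf^{-1}$. If finitely many cosets cover a group, then one of the subgroups has finite index~\cite{Neumann}. This proves (C$'$).

Assume (C$'$) and let $(U_n)$ be a decreasing neighbourhood basis of open subgroups. Choose $V_n\subseteq U_n$ as in (C$'$), and $f_n\in U_n$ such that $V_nf_n$ meets only finitely many left cosets of $V_{n+1}$. By induction, so does $V_1f_1\dotsm f_n$. The products $f_1\dotsm f_n$ converge to some $t\in\widehat G$, and $d(gf_1\dotsm f_n,gt)$ does not depend on $g$. Hence $V_1t$ is totally bounded.

The closure of $V_1t$ is a compact metric space, so its isometry group is compact. Therefore it carries a $V_1$-invariant probability measure $\mu_0$. This measure has only countably many translates because $V_1$ is open. Any convex combination of all of them with positive coefficients is quasi-invariant.
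\end{proof}

\begin{example}
The infinite symmetric group $S_\infty$ and the unitary group of $\ell^2$, with the strong topology, do not have the stabilisation property. Both act on $\ell^2$ with its basis $(e_i)$. Any neighbourhood $V$ of $1$ contains all permutations that fix $e_1,\dotsc,e_n$ for some $n\ge1$. Let $P$ be the projection onto the orthogonal complement of these vectors, and let
\[
W\defeq\{w:\norm{we_i-e_i}<1/2\text{ for }i\le2n\}.
\]
Each unitary $f$ satisfies $\norm{Pfe_i}^2\ge1/2$ for some $i\le2n$. Given a finite set $F$, a suitable permutation $g$ fixing $e_1,\dotsc,e_n$ makes $gPfe_i$ almost orthogonal to $Pf'e_i$ for all $f,f'\in F$ and $i\le2n$. Then $g\notin FWF^{-1}$, so (C) fails.
\end{example}

\begin{example}\label{exa:Leavitt}
Let $\Lambda$ be a countable non-zero unital ring with $\Lambda\cong\Lambda^2$ as right modules, such as the Leavitt algebra of type $(1,2)$ over $\mathbb F_2$. Let $G$ be the automorphism group of the free right $\Lambda$-module with basis $e_1,e_2,\dotsc$. It is a closed subgroup of the symmetric group of this countable module. The pointwise stabilisers $V_n$ of $e_1,\dotsc,e_n$ form a neighbourhood basis of $1$.

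For $m>n$, there is $f\in V_n$ that maps $e_{n+1}\Lambda\oplus\dotsb\oplus e_m\Lambda$ onto $e_{n+1}\Lambda$ and $e_{m+i}$ to $e_{n+1+i}$ for $i\ge1$. Then $fV_mf^{-1}=V_{n+1}$. So (C$'$) holds, with $V=V_{n+1}$ for $U=V_n$, and $G$ has the stabilisation property. The permutations of the basis form a closed copy of $S_\infty$ in $G$. Thus $G$ is not locally compact, and the stabilisation property does not pass to closed subgroups.
\end{example}

\section{Crossed modules with closed range}

Theorem~\ref{the:necessary} only restricts the cokernel of $\partial$. We now show that, when this cokernel is locally compact, exactly one further obstruction remains. Throughout this section, $(G,H,\partial,c)$ is a Polish crossed module for which $M\defeq\partial(H)$ is closed. Let $N\defeq\ker\partial$ and let $\pi\colon G\to Q\defeq G/M$ be the quotient map. The map $\partial\colon H\to M$ is open by the Open Mapping Theorem for Polish groups.

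\begin{definition}
The characters of $N$ \emph{extend to $H$} if the following holds. For each equicontinuous set $K$ of characters of $N$ that is compact for pointwise convergence, there is a continuous function $\Psi\colon K\times H\to\C$ such that each $\Psi(\chi,\cdot)$ is positive definite and restricts to $\chi$ on $N$.
\end{definition}

If $N$ is compact, such sets $K$ are finite. Then the condition says that for each character $\chi$ of $N$ there is a non-zero continuous unitary representation of $H$ in which $N$ acts by $\chi$.

\begin{proposition}\label{pro:extend_sufficient}
If $Q$ is locally compact and the characters of $N$ extend to $H$, then the crossed module has the stabilisation property.
\end{proposition}

\begin{proof}
Let $(\A,v)$ be a weak action, $a\in A_+$, $\eps>0$ and $b\defeq(a-\eps)_+^{1/2}$. We first construct $k\in P(\A|_M)$ with $k(1)=b^2$.

Let $J$ be the closed ideal generated by $b$. For $n\in N$, the multiplier $v_n$ of $A$ is central. So it acts by a scalar $\chi_I(n)$ modulo each primitive ideal $I$. If $I\not\supseteq J$, then $\norm{a+I}>\eps$, and hence $|\chi_I(n)-1|\le\norm{v_na-a}/\eps$. Thus these characters lie in a compact equicontinuous set $K$. Choose $\Psi$ for $K$. By the Dauns--Hofmann Theorem, $I\mapsto\chi_I$ is continuous, and $I\mapsto\Psi(\chi_I,h)$ defines a central multiplier $z_h$ of $J$. The map $h\mapsto z_h$ is norm-continuous and positive definite. Since $|\Psi(\chi,n)|=1=\Psi(\chi,1)$, we have $\Psi(\chi,hn)=\Psi(\chi,h)\chi(n)$, so $z_{hn}=z_hv_n$ on $J$. Therefore
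\[
k(\partial h)\defeq bz_h^*b\,v_h
\]
is a well-defined bounded continuous section over $M$. Any $a_i\in A_{\partial h_i}$ has the form $x_iv_{h_i}$ with $x_i\in A$. Then
\[
\sum_{i,j}a_ik\bigl(\partial(h_i^{-1}h_j)\bigr)a_j^*=\sum_{i,j}x_ib\,z^*_{h_i^{-1}h_j}\,bx_j^*\ge0.
\]

Next we induce $k$ to $G$. Let $\mu$ be a probability measure on $Q$ equivalent to Haar measure, and let $s\colon Q\to G$ be a Borel section \cite[Theorem~12.17]{Kechris}. It is continuous on a compact set $C_0$ of positive measure. Take $q_0$ in the support of $\mu|_{C_0}$. Replacing $s$ by $q\mapsto s(q_0)^{-1}s(q_0q)$ and $C_0$ by $q_0^{-1}C_0$, we may assume $q_0=1$ and $s(1)=1$.

Let $C$ be a compact neighbourhood of $1$ in $C_0$, and let $\sigma$ be a bounded continuous section of $\A$. For $q,g^{-1}q\in C$, put
\[
\kappa(q,g)\defeq\sigma(s(q))\,k\bigl(s(q)^{-1}g\,s(g^{-1}q)\bigr)\,\sigma(s(g^{-1}q))^*.
\]
This is bounded and continuous. The sum in~\eqref{eq:kernel} has the form
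\[
S=\sum_{i,j}y_ik(x_i^{-1}x_j)y_j^*,
\]
where $y_i\in A_{x_i}$ and all $x_i$ lie in one coset of $M$. Since $k$ is positive definite over $M$, we get $z^*Sz\ge0$ for all $z\in A_{x_1}$. By saturation, $A$ acts faithfully on the Hilbert module $A_{x_1}$, so $S\ge0$.

Lemma~\ref{lem:average} now gives sections in $P(\A)$ whose values at $1$ tend to $\sigma(1)b^2\sigma(1)^*$ as $C$ shrinks. Such elements are dense in $A_+$, so Proposition~\ref{pro:criterion} applies.
\end{proof}

For the converse, we use a theorem of Repov\v s, Semenov and \v S\v cepin~\cite{RSS}: for a continuous open surjection $f\colon X\to Y$ between Polish spaces, there is a weakly continuous family of probability measures $(\nu_y)_{y\in Y}$ on $X$ with $\nu_y$ supported in $f^{-1}(y)$. For such a family, the integral of a bounded function that is jointly continuous in the variable of integration and a metrisable parameter is jointly continuous in $y$ and the parameter. This follows from the tightness of weakly convergent sequences.

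\begin{proposition}\label{pro:extend_necessary}
If $Q$ is locally compact and the crossed module has the stabilisation property, then the characters of $N$ extend to $H$.
\end{proposition}

\begin{proof}
Fix $K$. We construct a weak action that lifts the translation action on $K\times Q$. Choose families of measures $(\nu_m)_{m\in M}$ for $\partial\colon H\to M$ and $(\mu_q)_{q\in Q}$ for $\pi$.

Let $\mathcal F$ be the space of bounded continuous functions $f$ on $K\times H$ with $f(\chi,hn)=\chi(n)f(\chi,h)$ for $n\in N$. Then $|f|^2$ descends to a continuous function on $K\times M$. For $(\chi,x)\in K\times G$, let $\Hils_{\chi,x}$ be the Hausdorff completion of $\mathcal F$ for
\[
\norm f_{\chi,x}^2\defeq\int|f|^2(\chi,x^{-1}y)\,d\mu_{\pi(x)}(y).
\]
These norms are continuous in $(\chi,x)$, so we get a Hilbert bundle over $K\times G$.

Its fibres are non-zero. Indeed, for a bounded continuous function $F\ge0$ on $H$, the function
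\[
f(\chi,h)\defeq\int F(h')\chi(h'^{-1}h)\,d\nu_{\partial h}(h')
\]
belongs to $\mathcal F$. Here and above, the integrand is continuous on a closed set and may be extended by Tietze's Theorem. Given $(\chi,x)$, choose $m\in M$ with $xm\in\supp\mu_{\pi(x)}$ and $h_1\in\supp\nu_m$. If $F(h_1)>0$ and $F$ is supported close to $h_1$, then $f(\chi,h_1)\ne0$, so $\norm f_{\chi,x}>0$.

For $l\in H$, the formula $(T_lf)(\chi,h)\defeq f(\chi,lh)$ defines unitaries $T_l\colon\Hils_{\chi,x}\to\Hils_{\chi,x\partial l}$. They give a right action of $H$ on the bundle. It is continuous because $\norm{T_lf-f'}_{\chi,x\partial l}$ is continuous in $(\chi,x,l)$ for $f,f'\in\mathcal F$. For $n\in N$, the operator $T_n$ is the scalar $\chi(n)$. Hence conjugation by $T$ descends to a continuous isometric action of $M$ on the bundle over $K\times G\times G$ with fibres $\Comp(\Hils_{\chi,g^{-1}x},\Hils_{\chi,x})$. It covers right translation in the variable $x$. The quotient is a Banach bundle $\mathcal K$ over $K\times Q\times G$.

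Let $A_g$ be the space of $\Cont_0$-sections of $\mathcal K$ over $K\times Q\times\{g\}$. We write its elements as fields of operators $a(\chi,x)$ with $a(\chi,x\partial l)=T_la(\chi,x)T_l^{-1}$. For $a\in A_g$, define
\begin{gather*}
(aa')(\chi,x)\defeq a(\chi,x)a'(\chi,g^{-1}x),\qquad a^*(\chi,x)\defeq a(\chi,gx)^*,\\
v_h(\chi,x)\defeq T_{c_{x^{-1}}(h)}\colon\Hils_{\chi,(\partial h)^{-1}x}\to\Hils_{\chi,x}.
\end{gather*}
Topologise $\A=(A_g)$ by the continuous sections of $\mathcal K$ that are supported in $K\times C\times G$ for some compact $C\subseteq Q$. Norms, products, adjoints and products with $v_h$ are continuous on such sections, because locally in $g$ only suprema of continuous functions over a fixed compact subset of $K\times Q$ are involved. So $\A$ is a Fell bundle and $v$ is strictly continuous. The span of $A_gA_{g'}$ is a fibrewise dense $\Cont_0(K\times Q)$-submodule of $A_{gg'}$, since the Hilbert spaces are non-zero. Thus $\A$ is saturated.

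The identities $T_{l'}T_l=T_{ll'}$ and $c_{\partial h}(h')h=hh'$ give $v_hv_{h'}=v_{hh'}$. For $a\in A_g$ and $l=c_{x^{-1}g}(h)$, we have
\[
(av_h)(\chi,x)=a(\chi,x)T_l=T_l\,a(\chi,x(\partial l)^{-1})=(v_{c_g(h)}a)(\chi,x).
\]
So $(\A,v)$ is a weak action.

For $k\in P(\A)$, the function $h\mapsto k(\partial h)v_h^*\in A$ is norm-continuous and positive definite. Hence, for $f\in\mathcal F$,
\[
\psi(\chi,h)\defeq\bigl\langle f,\,(k(\partial h)v_h^*)(\chi,1)\,f\bigr\rangle_{\chi,1}
\]
is continuous and positive definite in $h$. It satisfies $\psi(\chi,n)=\overline{\chi(n)}\,\psi(\chi,1)$ for $n\in N$. By Proposition~\ref{pro:criterion}, we can achieve $\psi(\chi,1)>0$ at any given $\chi$. Since $K$ is compact, a finite sum $\psi$ of such functions is positive on $K\times\{1\}$. Take $\Psi(\chi,h)\defeq\overline{\psi(\chi,h)}/\psi(\chi,1)$.
\end{proof}

\begin{theorem}\label{the:crossed}
Let $(G,H,\partial,c)$ be a Polish crossed module such that $\partial(H)$ is closed and $G/\partial(H)$ is Weil complete. It has the stabilisation property if and only if $G/\partial(H)$ is locally compact and the characters of $\ker\partial$ extend to $H$.
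\end{theorem}

\begin{proof}
The stabilisation property makes $G/\partial(H)$ locally compact by Theorems \ref{the:necessary} and~\ref{the:Weil}. Now use Propositions \ref{pro:extend_sufficient} and~\ref{pro:extend_necessary}.
\end{proof}

\begin{example}
Let $L$ be a compact, simple, simply connected Lie group. Let $G$ be the group of smooth paths $[0,2\pi]\to L$ that start at $1$ and have all derivatives zero at both ends. The closed paths form a closed subgroup $M$ of the smooth loop group. Let $H$ be the restriction to $M$ of the basic central extension by $\Torus$. The conjugation action of $G$ on $M$ lifts to $H$ by~\cite{BCSS}. This is the path model of the string $2$-group, restricted to paths with flat ends.

Here $Q=L$ and $N=\Torus$. In a positive energy representation of level one~\cite{PS}, $N$ acts by the identity character. Tensor powers and conjugates give all other characters. So every weak action of this crossed module on a $\sigma$-unital stable $\Cst$-algebra is equivalent to a strict action on the same algebra. The group $G$ alone does not have the stabilisation property: it is not locally compact, and it is Weil complete as a projective limit of Banach--Lie groups.
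\end{example}

\begin{example}\label{exa:exotic}
Banaszczyk~\cite{Ban} found a discrete subgroup $\Lambda$ of the real Hilbert space $\ell^2$ such that $H=\ell^2/\Lambda$ has only trivial continuous unitary representations. The line through a non-zero element of $\Lambda$ gives a circle $N\subseteq H$. By Theorem~\ref{the:crossed}, the crossed module $H\to H/N$ does not have the stabilisation property. Its crossed submodule $N\to\{1\}$ has it, although the inclusion induces isomorphisms on kernels and cokernels.
\end{example}

\section{Conclusion}

A quasi-invariant measure on the left completion can replace the Haar measure in the strictification theorem of Buss, Meyer and Zhu. For Weil complete and for non-archimedean Polish groups, this hypothesis cannot be weakened, and Example~\ref{exa:Leavitt} shows that it is strictly weaker than local compactness. For an arbitrary Polish group, we have only proved that the stabilisation property lies between (M) and (C). Whether it always implies (M) remains open.

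For Polish crossed modules with closed range and Weil complete cokernel, the answer is complete. It depends on the unitary representations of $H$, and not only on the kernel and cokernel of $\partial$, as Example~\ref{exa:exotic} shows. For the string $2$-group, the positive energy representations of the loop group provide what is needed.

\end{document}
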